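# Deciding Regularity of PA Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process is regular if it is strongly bisimilar to a finite-state process. We show that regularity is decidable for all of PA, the process algebra with recursion, sequential composition and interleaving. Decidability was known for normed PA and for the purely sequential and purely parallel fragments. The proof combines characteristic equation systems with a characterisation of bisimilarity that is additive over parallel components. As a consequence, one can decide whether a PA process has a characteristic formula in the modal mu-calculus, and construct one if it does.

## 1 Introduction

Many verification methods apply only to systems with finitely many states. A recursive specification usually generates infinitely many, but most of them may behave alike. The *regularity problem* asks whether a given process is bisimilar to some finite-state process, which is not supplied in advance.

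For strong bisimilarity the problem is decidable for context-free processes (BPA) [2], for Petri nets and hence basic parallel processes (BPP) [9], and for pushdown processes [8]. See [5] for complexity results and a recent account of the area. The algebra PA [1] combines BPA and BPP by allowing sequential and parallel composition to be nested freely. Kučera [12] decided regularity for *normed* PA, where every process can terminate. There the distance to termination separates large terms from small ones. Without normedness, one component may hide the growth of another for ever. The general case is listed as open in [17] and, to our knowledge, has remained so.

A finite-state process is described up to bisimilarity by a system of modal equations, one for each state [18]. Deng and van Glabbeek [4] extend this to probabilistic processes by interpreting formulae on convex combinations of states, so that a combination is described by the same combination of the descriptions of its parts. The additive functions used below behave similarly on multisets of parallel components. In this paper we prove the following.

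**Theorem 1.** *It is decidable whether a PA process is regular. If it is, a bisimilar finite-state process can be computed.*

The algorithm enumerates three families of decidable tests. A *finiteness test* checks a candidate solution of a characteristic equation system, and its success proves regularity. A *distance test* or a *pump test* proves irregularity when it succeeds. The main work is to show that some test always succeeds, and it has two phases. If all distance tests fail, bisimilarity is characterised by additive functions, each with finitely many values on the reachable states. If all pump tests fail as well, these functions let us break every reachable state into parallel components of bounded size, and regularity follows. No test asks whether two arbitrary PA processes are bisimilar.

Several tools come from earlier work. The additive functions are a variant of Jančar's dd-functions for BPP [7]. Comparing a pumped state with its limit is the method of [8, 9]. The use of tree automata for PA is due to [13], and semidecidability of regularity already follows from [10]. The saturation in Proposition 3 follows Mayr's treatment of process rewrite systems [15].

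Section 2 recalls PA. Section 3 presents the finiteness and distance tests, and Section 4 the pump tests. Section 5 gives the additive characterisation, and Section 6 proves that the tests are complete. Section 7 concludes.

## 2 PA processes

We represent processes as forests. Fix a finite set $\mathcal V$ of variables. A *forest* is a finite multiset of trees, called its *components*. A *tree* $\gamma\cdot Y$ has a root labelled $Y\in\mathcal V$ and a forest $\gamma$ of children. We write $\varepsilon$ for the empty forest and $\parallel$ for multiset union. A *stack* $u$ is a tree with one leaf, and $\gamma\cdot u$ attaches $\gamma$ below that leaf. We put $\gamma\cdot\varepsilon=\gamma$. A *context* $C$ is a forest with one hole in a leaf position.

**Definition 1.** A *PA system* consists of an initial forest $\alpha_0$ and finitely many rules $X\xrightarrow{a}\delta$, with $\delta$ a forest. A *step* labelled $a$ replaces a leaf $X$ by the trees of $\delta$. A forest is *reachable* if $\alpha_0$ leads to it by zero or more steps.

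This is the usual PA. In a term $t\cdot t'$ one names the right operand by a fresh variable having the transitions of $t'$. Only finitely many right operands arise.

We write $\sim$ for strong bisimilarity and $\sim_n$ for bisimilarity up to depth $n$. Branching is finite, so each $\sim_n$ is decidable and $\sim$ is their intersection [6]. A set of forests is *modal* if it is closed under some $\sim_n$. The system is *regular* if the reachable forests fall into finitely many *classes*, by which we always mean $\sim$-classes.

The *norm* $|\alpha|\in\mathbb N\cup\{\infty\}$ is the least number of steps from $\alpha$ to $\varepsilon$. It is the sum of the norms of all node labels, each of which is at least 1. A forest of finite norm is *normed*, and to *erase* it is to run it to $\varepsilon$. The *load* of a node is the norm of its forest of children. To *prune* a forest is to delete all nodes of infinite load. The remaining subtrees then become components.

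**Lemma 1.** *Deleting a set of nodes that is closed under ancestors, and whose members have load at least $n$, preserves $\sim_n$. In particular, pruning preserves $\sim$.*

*Proof.* For $n\ge1$ the two forests have the same leaves, and a step lowers each load by at most 1. Use induction on $n$. ∎

By making copies of variables, we may assume that all occurrences of $Y$ in $\alpha_0$ and in right-hand sides have the same forest of children $\beta_Y$. We call $\beta_Y\cdot Y$ the *seed* of $Y$, and put
$$\mathcal T_Y=\{\gamma\cdot Y\mid \beta_Y\to^*\gamma,\ \gamma\text{ normed}\}.$$
For a forest $\beta$ of seeds, let $R(\beta)$ be the set of multisets obtained from its root labels by repeating the following operation: replace a label $X$, with $\beta_X$ normed, by the root labels of the right-hand side of a rule for $X$. By Parikh's theorem [16], $R(\beta)$ is effectively semilinear.

**Lemma 2.** *Let $\beta$ be a forest of seeds. Then $\beta\to^*\gamma$ iff the root labels of $\gamma$ form a member of $R(\beta)$ and, for each node of $\gamma$ with label $Y$, the labels of its children form a member of $R(\beta_Y)$.*

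*Proof.* (⇒) The condition holds for $\beta$ and is preserved by steps, since a node $X$ can become a leaf only if $\beta_X$ is normed.

(⇐) On a forest of seeds, the operation above is realised by erasing $\beta_X$ and applying the rule. So $\beta$ reaches the seeds of the roots of $\gamma$. Continue below each root, by induction on height. ∎

Hence every component of a pruned reachable forest lies in some $\mathcal T_Y$. Moreover, a subtree in $\mathcal T_Y$ may be replaced by any other member of $\mathcal T_Y$ without affecting reachability.

## 3 Characteristic equation systems

For $n\geq1$, an *$n$-block* is a tree whose root has load less than $n$. There are finitely many. Deleting all nodes of load at least $n$ turns a forest $\alpha$ into a multiset of $n$-blocks. The *$n$-type* of $\alpha$ records $\min(|\alpha|,n)$ and the multiplicities in this multiset, truncated at $n$.

By Lemma 1, forests of equal $n$-type are $\sim_n$-related. Equality of types is clearly preserved by $\parallel$. It is also preserved by $\alpha\mapsto\alpha\cdot Y$: if $|\alpha|<n$ then $\alpha$ is alone in its type, and otherwise the new root is deleted. So types are computed by a finite automaton on terms built from $\varepsilon$, $\parallel$ and the unary operators $\cdot Y$.

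The reachable forests are those denoted by the terms of a regular tree grammar. Its start symbol is $\langle\alpha_0\rangle$ and its productions are
$$\langle\varepsilon\rangle\to\varepsilon,\qquad \langle\beta\parallel\beta'\rangle\to\langle\beta\rangle\parallel\langle\beta'\rangle,\qquad \langle\beta_Y\cdot Y\rangle\to\langle\beta_Y\rangle\cdot Y,$$
together with $\langle\beta_Y\cdot Y\rangle\to\langle\delta\rangle$ for each rule $Y\xrightarrow a\delta$ with $\beta_Y$ normed. Thus the $n$-types of reachable forests are computable.

### Finiteness tests

Choose one reachable forest from each $\sim_n$-class $\kappa$ that contains one. Write $\kappa\xrightarrow a\kappa'$ if the chosen forest has an $a$-step into $\kappa'$. The characteristic equation system of this finite transition system [4, 18] is
$$E_n:\qquad X_\kappa=\bigwedge_{\kappa\xrightarrow a\kappa'}\langle a\rangle X_{\kappa'}\ \wedge\ \bigwedge_a[a]\bigvee_{\kappa\xrightarrow a\kappa'}X_{\kappa'} .$$
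Let $\rho_n(X_\kappa)$ be the set of reachable forests in $\kappa$. The $n$-th *finiteness test* succeeds if $\rho_n$ is a post-fixpoint of $E_n$, that is, if each member of $\rho_n(X_\kappa)$ satisfies the corresponding right-hand side under $\rho_n$.

**Proposition 1.** *Each finiteness test is decidable, and the system is regular iff one of them succeeds.*

*Proof.* Whether a reachable forest satisfies its equation depends only on its $(n+1)$-type, which gives decidability. Success says exactly that membership in $\kappa$ is a bisimulation between the reachable forests and the finite system. Conversely, in a regular system some $\sim_n$ coincides with $\sim$ on reachable forests, and then the $n$-th test succeeds. ∎

### Distance tests

Let $Q$ be a union of $n$-types. The *distance test* for $Q$ succeeds if the distance to $Q$ takes arbitrarily large finite values on reachable forests.

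**Proposition 2.** *Each distance test is decidable. If one succeeds, the system is not regular.*

*Proof.* Throughout the paper, distance tests are applied only to sets $Q$ that are closed under $\sim_n$; this is part of their definition, and it can be checked on representatives of the types. Bisimilar forests have the same distance to such a set, which proves the second claim.

For the first claim, we build a tree automaton with costs that guesses, for each subterm, the type into which it evolves. It follows the type automaton at cost 0. In addition, at an operator $\cdot Y$ it may pass from the type of $\varepsilon$ to any type $q$ reachable from the leaf $Y$. The cost is the length of a shortest path from $Y$ to $q$. These costs are computable: the grammar tells us whether there is a path, and breadth-first search finds a shortest one.

The least cost of a run ending in $Q$ is the distance to $Q$. Take the product with the grammar of reachable forests. By Colcombet and Löding [3], it is decidable whether the least cost of an accepting run of such an automaton is bounded over all accepted terms. ∎

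## 4 Pumps and their limits

Call $Y$ *cyclic* if some tree in $\mathcal T_Y$ has a second node labelled $Y$. Erasing everything off the path between the two nodes gives a normed stack $u_Y$, with leaf $Y$, such that $u_Y\cdot Y\in\mathcal T_Y$. By Lemma 2, finding the cyclic variables and one $u_Y$ for each amounts to finding cycles in a computable finite graph.

**Definition 2.** A *pump* $(u,\circ)$ is either the *sequential* pump $(u_Y,\cdot)$ of a cyclic variable, or a *parallel* pump $(A,\parallel)$ with $A$ a normed variable. Put $u^0=\varepsilon$ and $u^{m+1}=u\circ u^m$. Each pump receives a fresh *limit variable* $Z$, with a rule $Z\xrightarrow a u'\circ Z$ for every step $u\xrightarrow a u'$.

From now on forests may contain limit variables, while $\mathcal V$ and reachability keep their original meaning. Limit variables are unnormed. Induction on $m$ gives $u^m\sim_m Z$. Deleting the ancestors of the hole by Lemma 1, we obtain
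$$C[\gamma\circ u^m]\ \sim_m\ C[\gamma\circ Z]. \tag{1}$$

An *instance* of a forest replaces each limit variable occurrence by some $u^m$ of its pump, with $m\ge1$ chosen separately for each occurrence. A forest is *admissible* if its parallel limit variables occur only at leaves and all its instances are reachable. A *limit forest* is the pruning of an admissible forest.

Admissibility is preserved by steps. It is decidable by Lemma 2: for sequential pumps it suffices to check $m=1$, and parallel pumps lead to inclusions between semilinear sets. By (1), for every $n$, every admissible forest is $\sim_n$-related to a reachable one.

### Pump tests

Fix $n$, and say *block* for $(n+1)$-block. A step $\alpha\to\alpha'$ takes place inside a unique maximal block $s$ of $\alpha$. The resulting step $s\to s'$ is its *local step*. We ignore action labels here. A local step $s\to s'$ *realises* a step $\gamma\to\gamma'$ if
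$$s\parallel\rho\sim_n\gamma\quad\text{and}\quad s'\parallel\rho\sim_n\gamma'$$
for some multiset $\rho$ of blocks. This is decidable, as multiplicities above $n$ are irrelevant. By Lemma 1, every step is realised by its own local step. For a set $G$ of local steps, a *$G$-path* is a path whose local steps all lie in $G$.

For each pump fix a path $u=u_0\to\dots\to u_k=\varepsilon$. The *descent* from $C[u^m]$ to $C[u^j]$ erases $m-j$ copies of $u$, one after another, along this path.

**Definition 3.** A *pump test* is given by an admissible forest $C[Z]$ and numbers $1\le j\le n$. Let $\pi$ be the descent from $C[u^{n+1}]$ to $C[u^j]$. Let $G$ be the set of local steps that realise a step of $\pi$, and let $G_0$ be the set of local steps used on $G$-paths from $C[Z]$. The test succeeds if some step of $\pi$ is realised by no member of $G_0$.

**Proposition 3.** *Each pump test is decidable. If one succeeds, the system is not regular.*

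*Proof.* (Soundness) Suppose the system is regular. Then every admissible forest is bisimilar to a reachable one, so (1) gives $C[Z]\sim C[u^m]$ for some $m>n$. Hence $C[Z]$ has a path that matches, up to $\sim$, the descent from $C[u^m]$ to $C[u^j]$.

By (1), each step of this descent agrees with a step of $\pi$ up to $\sim_n$ at both ends. So the matching path is a $G$-path. Its local steps realise all steps of $\pi$, and the test fails.

(Decidability) We compute $G_0$. Let $\mathcal O$ be the finite set consisting of all blocks, all subtrees of $C[Z]$, and all subtrees of targets of local steps. Call a tree *tall* if it is not a block. For a tall $T\in\mathcal O$, consider the $G$-paths from $T$, stopped as soon as the tree becomes a block. Let $\mathit{Ret}(T)$ be the set of blocks so reached, and $\mathit{Use}(T)$ the set of local steps used.

Let $N$ be the Petri net with places $\mathcal O$ and the following transitions:

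- for $(s\to s')\in G$, replace $s$ by the components of $s'$;
- for $s\in\mathit{Ret}(T)$, replace $T$ by $s$.

Let $N^>$ be the same net, with firing allowed only in markings of total norm above $n$. This condition is upward closed, so it can be enforced by ordinary test loops.

Let $T=\gamma\cdot Y$ be tall. Its children evolve independently as long as their total norm exceeds $n$. A tall child alone guarantees this, so its intermediate shapes do not matter to its siblings. Therefore:

- $\mathit{Ret}(T)$ consists of the trees $\gamma'\cdot Y$ with $|\gamma'|\le n$ and $\gamma'$ reachable from $\gamma$ in $N^>$;
- $\mathit{Use}(T)$ consists of the local steps that can eventually fire from $\gamma$ in $N^>$, together with $\mathit{Use}(T')$ for each tall $T'$ that can be marked.

These equations are monotone. The sets $\mathit{Ret}$ and $\mathit{Use}$ form their least solution, by induction on path length and then on the size of $T$. Petri net reachability is decidable [14], so we can compute this solution by iteration. Finally, $G_0$ is given by the second equation, applied to the marking $C[Z]$ in $N$. ∎

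## 5 Additive characterisations

**In this section and the next we assume that all distance tests and all pump tests fail.**

**Definition 4.** A *gauge* is a map $d$ from forests to $\mathbb N\cup\{\infty\}$ such that

1. $d(\varepsilon)=0$ and $d(\alpha\parallel\beta)=d(\alpha)+d(\beta)$;
2. for some constant $K\in\mathbb N$, every step $\alpha\to\alpha'$ satisfies $d(\alpha)\le K+d(\alpha')$;
3. for each $b\in\mathbb N$, the set $\{\alpha\mid d(\alpha)=b\}$ is modal;
4. the finite values of $d$ on reachable forests are bounded.

By clause 3, gauges respect $\sim$, and the bound in clause 4 also holds for admissible and limit forests. Let $\infty(\alpha)$ be the set of gauges that are infinite at $\alpha$. By clause 2 this set can only grow along a path. If $d(\alpha)$ is finite, the *$d$-change* of a step $\alpha\to\alpha'$ is $d(\alpha')-d(\alpha)\in\mathbb Z\cup\{\infty\}$.

**Theorem 2.** *$\alpha\sim\beta$ iff $d(\alpha)=d(\beta)$ for all gauges $d$.*

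*Proof.* We show that agreement on all gauges is a bisimulation. Suppose that $\alpha$ and $\beta$ agree, but that $\alpha\xrightarrow a\alpha'$ is matched by none of the finitely many steps $\beta\xrightarrow a\beta_i$. Choose gauges $d_i$ with $d_i(\alpha')\ne d_i(\beta_i)$. By clause 2, $d_i(\alpha)=d_i(\beta)$ is finite.

Put $f=\sum_i d_i$, and let $K$ exceed the sum of the constants of the $d_i$. Let $c$ exceed all finite $d_i$-changes of the steps just named. Call $\gamma$ *quiet* if $f(\gamma)<\infty$ and no $a$-step of $\gamma$ has the same tuple of $d_i$-changes as $\alpha\xrightarrow a\alpha'$, when changes are truncated at $c$. Then $\beta$ is quiet and $\alpha$ is not. Define
$$d(\gamma)=\min\{Kr+f(\gamma')\mid \gamma\text{ reaches a quiet }\gamma'\text{ in }r\text{ steps}\},$$
with $\min\emptyset=\infty$. We check that $d$ is a gauge.

1. The forest $\varepsilon$ is quiet, and a parallel composition is quiet iff both parts are. Its paths are the interleavings of paths of the parts. So $d$ is additive.
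2. This clause holds with the constant $K$.
3. The set $Q_b$ of quiet forests with $f=b$ is modal, as it is built from finitely many sets $\{d_i=b'\}$ by Boolean operations and $\langle a\rangle$. The condition $d\le b$ says that some $Q_{b'}$ is reached in $r$ steps with $Kr+b'\le b$. This is modal too.
4. On reachable forests, being quiet coincides with membership in one finite union $Q$ of sets $Q_b$. The distance test for $Q$ fails, so the finite values of $d$ are bounded.

If $\gamma$ reaches $\gamma'$ in $r$ steps then $Kr+f(\gamma')\ge f(\gamma)+r$. Hence $d(\alpha)>f(\alpha)=f(\beta)=d(\beta)$, a contradiction. ∎

**Lemma 3.**

1. *If $\infty(e_0)\subseteq\infty(e)$ and $e_0\parallel\alpha\sim e_0\parallel\beta$, then $e\parallel\alpha\sim e\parallel\beta$.*
2. *The limit forests whose components come from a given finite set of trees fall into finitely many classes.*

*Proof.* (1) A gauge that is finite at $e$ is finite at $e_0$, so it agrees on $\alpha$ and $\beta$. Apply Theorem 2.

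(2) Otherwise there is an infinite sequence of pairwise non-bisimilar such forests. Pass to a subsequence in which each multiplicity is either constant, or positive and strictly increasing. A gauge that is infinite on some component is infinite throughout. Any other gauge vanishes on the trees of increasing multiplicity, by clause 4. So all gauges are constant on the sequence, contradicting Theorem 2. ∎

The next result says that a pump reaches its limit after a number of rounds that depends on the context only through the class of that limit.

**Proposition 4.** *For every class $\kappa$ there is a $j$ such that $C[u^j]\sim C[Z]$ for all admissible $C[Z]\in\kappa$. Consequently, the corresponding forests $C[\varepsilon]$ fall into finitely many classes.*

*Proof.* There are finitely many pumps, and every sufficiently large $j$ will do, so fix the pump. Put $x=C[Z]$ and $x_i=C[u_i\circ Z]$. By (1), $x_0\sim x_k=x$. So the path $x_0\to\dots\to x_k$ is a cycle up to $\sim$, and $\infty(x_i)=\infty(x)$.

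Let $\mathcal D$ be the set of gauges finite at $x$, and let $\sigma_i\in\mathbb Z^{\mathcal D}$ be the vector of changes of $x_i\to x_{i+1}$. The $\sigma_i$ sum to zero. By pruning and additivity, they depend only on $\kappa$ and the pump.

Let $P$ be the set of classes of admissible forests $y$ such that $\infty(y)=\infty(x)$ and $(d(y)-d(x))_{d\in\mathcal D}$ lies in the rational span of the $\sigma_i$. A vector in this span is determined by finitely many fixed coordinates, and each of these takes finitely many values. So $P$ is finite, by Theorem 2.

The steps from classes in $P$ therefore have finitely many change vectors, among them the $\sigma_i$. Choose a finite $F\subseteq\mathcal D$ on which distinct vectors among them differ. Call a step *cycle-like* if its $F$-changes are those of some $\sigma_i$. A cycle-like step from $P$ has change vector exactly $\sigma_i$, so it ends in $P$. Hence:

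(∗) On a path of cycle-like steps from $x$, each change vector is one of the $\sigma_i$.

Choose $j\ge 1$ such that $\sim_j$ preserves the values of $F$ on admissible forests. This choice depends only on $\kappa$ and the pump. By (1), every step of a descent to $C[u^j]$ has the $F$-changes of the corresponding step of the cycle.

Let $d_0\in\mathcal D$ and $F'=F\cup\{d_0\}$. Let $b$ bound the finite values of $F'$ on admissible forests. Choose $n\ge j$ such that $\sim_n$ preserves each set $\{d=b'\}$ with $d\in F'$ and $b'\le2b$. Then:

(∗∗) Let $d\in F'$. Suppose that one local step realises two steps of admissible forests, and that $d$ is finite at both sources. If one of the two steps has a finite $d$-change, then the other has the same $d$-change.

Indeed, by additivity the local step has that change, and the change is at most $b$. Adding it to the value at the other source gives at most $2b$, a value that $\sim_n$ preserves.

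Consider the pump test for $C[Z]$, $j$ and $n$. The steps of $\pi$ are cycle-like. By (∗∗), so are the steps of all $G$-paths from $x$, and (∗) applies to these paths. The test fails, so each step of $\pi$ has a realising local step in common with a step whose change vector is some $\sigma_i$.

The first forest of $\pi$ agrees with $x$ on $F'$. By (∗∗) and induction along $\pi$, each step of $\pi$ has the $F'$-changes of such a $\sigma_i$. Since $F$ separates distinct vectors $\sigma_i$, this is the vector of the corresponding step of the cycle. Summing gives $d_0(C[u^j])=d_0(x)$.

A gauge outside $\mathcal D$ is infinite at $C[u^m]$ for large $m$, by (1) and clauses 3 and 4. It is therefore infinite at $C[u^j]$. Theorem 2 now gives $C[u^j]\sim x$. Finally, $C[\varepsilon]$ lies $jk$ steps from $C[u^j]$, and branching is finite. ∎

## 6 Completeness of the tests

A forest $e$ is an *ambient* of $Y\in\mathcal V$ if $e\parallel T$ is a limit forest for some $T\in\mathcal T_Y$. By Lemma 2 it then is one for all $T\in\mathcal T_Y$.

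**Lemma 4.** *Each $Y$ has a finite set $\mathcal E_Y$ of ambients such that every ambient $e$ of $Y$ satisfies $\infty(e_0)\subseteq\infty(e)$ for some $e_0\in\mathcal E_Y$.*

*Proof.* Replace each component of $e$ by the seed of its root. For the limit variable $Z$ of $(u_X,\cdot)$ take $\beta_X\cdot Z$ as the seed, and leave parallel limit variables unchanged. By Lemma 2 the result $e'$ is an ambient and $e'\to^*e$, so $\infty(e')\subseteq\infty(e)$. By additivity, $\infty(e')$ depends only on which seeds occur in $e'$. Keep one $e'$ for each set of seeds that arises. ∎

**Definition 5.** A variable $Y$ is *tame* if, for each ambient $e$ of $Y$, the forests $e\parallel T$ with $T\in\mathcal T_Y$ fall into finitely many classes.

By Lemmas 3(1) and 4, a tame $Y$ has a finite set of *representatives* in $\mathcal T_Y$. In any limit forest, a component in $\mathcal T_Y$ can be replaced by a representative, giving a bisimilar limit forest.

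We shall prove that all variables are tame. Those with $\mathcal T_Y=\emptyset$ are trivially so. For the others, write $X\preceq Y$ if $X$ occurs in some tree of $\mathcal T_Y$. This is a preorder by Lemma 2, and we use induction along it.

Fix an equivalence class of $\preceq$, and call its members *heavy*. Call the variables strictly below it *light*, and assume that they are tame. A node or tree is heavy or light according to its label or root. All descendants of a light node in these trees are light.

### The branching case

**Lemma 5.** *If some tree in $\mathcal T_X$, with $X$ heavy, contains two heavy siblings, then all heavy variables are tame.*

*Proof.* Let the siblings have labels $A$ and $A'$. Take a heavy $Y$, a tree $T\in\mathcal T_Y$ and an ambient $e$ of $Y$. We show that $e\parallel T\sim e$.

As $Y\preceq A$, the tree $T$ is normed, and $T\cdot w\in\mathcal T_A$ for some normed stack $w$, possibly empty. As $X\preceq Y\preceq A'$, Lemma 2 provides a context $D$ that maps $\mathcal T_Y$ into itself and in which $T\cdot w$ hangs off the path to the hole. So each $e\parallel D^m[T]$ is a limit forest that can reach $e$.

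By Lemma 1, this forest is $\sim_r$-related to one with at least $m-r$ components $T\cdot w$. Let $d$ be a gauge with $d(T\cdot w)>0$. Choosing first $r$ and then $m$ large, clauses 3 and 4 give $d(e\parallel D^m[T])=\infty$. Hence $d(e)=\infty$, and Theorem 2 gives $e\parallel T\cdot w\sim e$.

The same argument, with that copy of $T$ in $D$ erased, gives $e\parallel w\sim e$. By Lemma 3(1), $e'\parallel w\sim e'$ whenever $e\to^*e'$. So the pairs $(e'\parallel\gamma,\ e'\parallel\gamma\cdot w)$, together with $\sim$, form a bisimulation. Thus $e\parallel T\sim e\parallel T\cdot w\sim e$. ∎

### The non-branching case

Now assume that in every heavy tree the heavy nodes form a path from the root. We show that a node of large load can be blocked for ever, by inserting a limit variable below it, without changing the behaviour.

A pump *fits* a node with subtree $\gamma\cdot Y\in\mathcal T_Y$ if it is the sequential pump of $Y$, or if it is a parallel pump with $(\gamma\parallel u^m)\cdot Y\in\mathcal T_Y$ for all $m$. To *insert* it is to replace $\gamma$ by $\gamma\circ Z$. By Lemma 2, insertion preserves admissibility. A pump continues to fit when $\gamma$ steps to a normed forest.

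There is a number $W$ such that some parallel pump fits every such node with more than $W$ children. To see this, restrict $R(\beta_Y)$ to labels with normed seeds. The result is semilinear, so any large enough member $\mu$ lies in a linear subset with a nonzero period. Add the period $m$ times, and erase all added labels except $m$ copies of one label $A$. This shows that $\mu+mA\in R(\beta_Y)$. We call nodes with more than $W$ children *wide*.

**Definition 6.** A *site* consists of a limit forest $t=e\parallel T$ with $T$ a heavy or light component, a node $y_0$ of $T$, and a pump that fits $y_0$. Its *load* is that of $y_0$. Let $\tilde t$ be the result of inserting the pump. The site is *bad* if $t\not\sim\tilde t$.

**Lemma 6.**

1. *A site of load at least $n$ satisfies $t\sim_n\tilde t$.*
2. *From every bad site there is a path through bad sites, with the same node and pump, that ends with $y_0$ a leaf. Forests are pruned after each step.*

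*Proof.* Put $t^*=t$ for a sequential pump, and $t^*=t\parallel Z$ for a parallel one. We first show that $t^*\sim t$ in the parallel case. By (1), $Z\parallel Z\sim Z$. So a gauge with $d(Z)>0$ is infinite at $Z$, and hence at $\tilde t$. It is then infinite when the inserted $Z$ is replaced by $u^m$ with $m$ large. That forest reaches $t$, so $d(t)=\infty$. Theorem 2 gives $t^*\sim t$.

(1) In $t^*$ and $\tilde t$, delete $y_0$ and its ancestors, and also the inserted $Z$ if the pump is sequential. The results are equal, so Lemma 1 applies.

(2) Suppose that $y_0$ is not a leaf, and let $n$ be the largest number with $t^*\sim_n\tilde t$. The two forests have the same leaves, so their steps correspond. Some corresponding pair of steps must lead to forests not related by $\sim_n$.

This is not a step of the added parallel $Z$, which up to pruning adds the same forest to both sides. Nor does it make the load of $y_0$ infinite, since the results would then have equal prunings. So it is a step of $t$ that leads to a bad site with a smaller $n$. Conclude by induction. ∎

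We call the path in Lemma 6(2) the *bad path*. For a node $y$ of $T$, its *flank* is the forest left of $T$ after deleting $y$ and its ancestors. A *stop* is a node that is wide, or is a leaf with a cyclic label.

**Lemma 7.** *For every $b$ there is a $\theta(b)>b$ such that, in every bad site of load at least $\theta(b)$, each stop at or below $y_0$ has in its flank a heavy component of norm above $b$.*

*Proof.* Consider a bad site of positive load with a stop $y$, at or below $y_0$, whose flank has no such component. By Lemmas 3(1) and 4, the site stays bad when $e$ is replaced by a suitable member of $\mathcal E_Y$, where $Y$ is the root label of $T$. So we may assume that $e$ comes from a fixed finite set.

Let $Z'$ be the limit variable of a pump that fits $y$, parallel if $y$ is wide and sequential otherwise. If $y=y_0$ and the pump of the site is parallel, take that same pump. Add a leaf $Z'$ to the forest of original children of $y$, both in $t$ and in $\tilde t$. By Lemma 2, both results prune to limit forests.

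These limit forests consist of $e$, the flank of $y$, the leaf $Z'$, and possibly a leaf $Z$. Replace the light components of the flank by representatives, one at a time. The heavy ones have norm at most $b$. So by Lemma 3(2), both limit forests lie in a finite set of classes that depends only on $b$.

By Proposition 4, $t$ and $\tilde t$ also lie in a finite set of classes that depends only on $b$. Choose $\theta(b)>b$ such that $\sim_{\theta(b)}$ separates these classes. By Lemma 6(1), the load of the site is less than $\theta(b)$. ∎

**Lemma 8.** *For every $b$ there is a $\Theta(b)\ge\theta(b)$ with the following property. Let $y$ be a node at or below $y_0$ in a bad site, and let its light child trees have total norm at least $\Theta(b)$. Then the bad path contains a site of load at least $\theta(b)$ in which $y$ is still present and has in its flank a heavy component of norm above $b$.*

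*Proof.* Let $\gamma$ be the forest of light child trees of $y$. If $y$ or a node of $\gamma$ is wide, apply Lemma 7 to that stop.

Otherwise, if $\Theta(b)$ is large enough, $\gamma$ has a branch with more than $\theta(b)+|\mathcal V|$ nodes. Some label repeats on its lower part, so there is a node $y'$ with a cyclic label at least $\theta(b)$ levels below $y$. Follow the bad path until $y'$ is a leaf. The nodes from $y'$ up to $y_0$ are still present, so Lemma 7 applies to $y'$.

In both cases the heavy component obtained does not hang from a node of $\gamma$, since those nodes are light. So it lies in the flank of $y$. ∎

**Proposition 5.** *The loads of bad sites are bounded.*

*Proof.* We treat three kinds of site in turn.

*(i) The component $T$ is light.* No heavy node appears in it along the bad path. Lemma 8, with $y=y_0$, bounds the load by $\Theta(0)$.

*(ii) The node $y_0$ is heavy.* Note first that a heavy node with a heavy parent has a cyclic label.

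Suppose there were a heavy node $\theta(0)$ levels below $y_0$. Follow the bad path until this node is a leaf. It is then a stop with no heavy component in its flank, contrary to Lemma 7. So there is no such node.

We now show, by downward induction on $i\le\theta(0)$, that the load of the heavy node $y$ at level $i$ below $y_0$, if there is one, is bounded over all bad sites of this kind. For $i=\theta(0)$ this is vacuous. For smaller $i$, the only possible heavy component in the flank of $y$ is the tree at its heavy child. By the induction hypothesis, this normed tree has norm at most some $b$ in every bad site of this kind, including those on the bad path. By Lemma 8, the load of $y$ is less than $\Theta(b)+b$.

Taking $i=0$, these sites have load less than some $\theta_1$.

*(iii) The node $y_0$ is light.* Its flank has at most one heavy component $S$. We claim that, in a bad site of load at least $\Theta(0)$, the root of $S$ has load less than $\theta_1$.

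Suppose not. That root has a heavy parent, so its label is cyclic. Insert its sequential pump in $t$ and in $\tilde t$, obtaining $t^+$ and $\tilde t^+$. Up to pruning, both insertions are at sites of kind (ii). Hence $t\sim t^+$ and $\tilde t\sim\tilde t^+$. Pruning $t^+$ deletes all heavy ancestors of $y_0$, so the original site becomes one of kind (i). Hence $t^+\sim\tilde t^+$, contradicting badness.

Choose $b\ge\Theta(0)$ at least as large as the norm of every normed tree whose root has load less than $\theta_1$. Lemma 8, with $y=y_0$, and the claim show that the load is less than $\Theta(b)$. ∎

**Lemma 9.** *In the non-branching case, too, all heavy variables are tame.*

*Proof.* Let $\theta\ge\max(W,1)$ exceed the loads of all bad sites. Fix an ambient $e$ of a heavy $Y$, and take $T\in\mathcal T_Y$. We repeatedly transform the components that come from $T$ and have their root in $\mathcal V$.

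- If a node of such a component has more than $\theta$ children, insert a parallel pump there and prune.
- Otherwise, suppose the component has height at least $\theta+|\mathcal V|$. On a longest branch, two of the nodes with heights $\theta,\dots,\theta+|\mathcal V|$ share a label, which is therefore cyclic. Insert its sequential pump at the lower one and prune.

Each insertion is at a site of load at least $\theta$, so it yields a bisimilar limit forest. It creates one component rooted at a limit variable, and that component has bounded size. The other new components are heavy or light subtrees of the old one, with fewer nodes in total.

So the process stops. The result is a limit forest $e\parallel\gamma$ in which the components of $\gamma$ have size bounded independently of $T$. Apply Lemma 3(2). ∎

In summary, we obtain the following.

**Theorem 3.** *If all distance tests and all pump tests fail, then the system is regular.*

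*Proof.* By Lemmas 5 and 9 and induction along $\preceq$, all variables are tame. Prune a reachable forest and replace its components by representatives, one at a time. The result is a bisimilar limit forest over a fixed finite set of trees. Apply Lemma 3(2). ∎

*Proof of Theorem 1.* Enumerate all tests of the three kinds, and run each in turn. By Theorem 3 and Proposition 1, some test succeeds. By Propositions 1–3, the first success gives the correct answer. A successful finiteness test also supplies the finite-state process. ∎

**Corollary 1.** *It is decidable whether a PA process has a characteristic formula for strong bisimilarity in the modal mu-calculus. If it has one, such a formula can be computed.*

*Proof.* A satisfiable formula has a finite model [11], so a process with a characteristic formula is regular. For a regular process, take the system $E_n$ of a successful finiteness test, and turn its greatest solution into a single formula by the elimination rules recalled in [4]. ∎

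## 7 Concluding remarks

The three families of tests are summarised in Table 1.

| Test | Succeeds when | Proves | Decided by |
|---|---|---|---|
| finiteness | $\rho_n$ is a post-fixpoint of $E_n$ | regularity | tree automata |
| distance | finite distances to a modal set are unbounded | irregularity | limitedness of tree automata with costs |
| pump | the limit cannot imitate a descent | irregularity | Petri net reachability |

*Table 1. The tests used in the decision procedure.*

The termination argument gives no complexity bound, because the finite set $F$ in Proposition 4 and the thresholds of Section 6 are only shown to exist. An explicit bound on the number of classes of a regular PA process would be of interest.

Another direction is to allow synchronisation, as in general process rewrite systems [15]. Our proof relies on the independence of sibling trees, both in Lemma 2 and in the additivity of gauges, so it does not cover those systems.
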